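\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB1}{Theorem B1}
\newtheorem*{thmB2}{Theorem B2}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{C_\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Mean ergodic composition operators]{Mean ergodic composition operators on complex manifolds and on the ball algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
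Let $\varphi$ be a holomorphic self-map of a connected complex manifold $\Omega$, of finite or infinite dimension. We prove that $C_\varphi$ is mean ergodic on $H^\infty(\Omega)$ if and only if it is uniformly mean ergodic, and that this happens exactly when the iterates of some power of $\varphi$ are uniformly Cauchy for the Carath\'eodory pseudodistance. We also characterize the mean ergodic composition operators on the ball algebra. Finally, we construct a smooth symbol which is mean ergodic on the disc algebra although one of its orbits does not converge to the Denjoy-Wolff point. This settles a question of Beltr\'an-Meneu, G\'omez-Collado, Jord\'a and Jornet.
\end{abstract}

\maketitle

\noindent AMS subject classification: 47B33, 47A35, 46J15, 32H50

\section{Introduction, preliminaries and notation}

\subsection{Introduction}
Beltr\'an-Meneu, G\'omez-Collado, Jord\'a and Jornet \cite{BGJJ} determined the mean ergodic composition operators on $H^\infty(\D)$ and on $A(\D)$. We extend their first characterization to all connected complex manifolds and the second to the Euclidean ball, and we answer the question left open in their description of the disc algebra. Definitions and earlier work are collected in the next subsection.

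Our first result, proved in Section \ref{manifold}, requires nothing of the geometry of the manifold. We write $c_\Omega$ for the Carath\'eodory pseudodistance.

\begin{thmA}
Let $\Omega$ be a connected complex manifold, modelled on $\C^d$ or on a Banach space, and let $\varphi:\Omega\to\Omega$ be holomorphic. The following are equivalent on $H^\infty(\Omega)$:
\begin{itemize}
\item[(i)] $\T$ is mean ergodic.
\item[(ii)] $\T$ is uniformly mean ergodic.
\item[(iii)] $1$ is an isolated point of the spectrum of $\T$.
\item[(iv)] For some $k\ge1$, the sequence $(\T^{kn})_n$ converges in norm.
\item[(v)] For some $k\geq1$, $\sup_{x\in\Omega}c_\Omega(\varphi^{kn}(x),\varphi^{km}(x))\to0$ as $n,m\to\infty$.
\end{itemize}
If $\Omega$ is a bounded domain in a Banach space and is complete for $c_\Omega$, for instance if it is convex, then {\rm (v)} says that $\sup_x c_\Omega(\varphi^{kn}(x),\rho(x))\to0$ for some $k$ and some holomorphic retraction $\rho$ of $\Omega$.
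\end{thmA}

The only retractions of $\D$ are the constants and the identity, so this contains \cite[Theorem A]{BGJJ}. It also covers the polydisc and the unit ball of every Banach space.

Let now $\B$ be the unit ball of $\C^d$. A symbol for the ball algebra $A(\B)$ is a holomorphic self-map $\varphi$ of $\B$ which extends continuously to $\overline\B$. Its \emph{limit set} $\Lambda$ is the closure of the set of limit points of the orbits that start in $\B$. Consider the properties:
\begin{itemize}
\item[$(*)$] $\frac1n\sum_{j<n}\dist(\varphi^j(x),\Lambda)\to0$ for every $x\in\overline\B$. Equivalently, every orbit has density $1$ in every neighbourhood of $\Lambda$.
\item[$(**)$] $\dist(\varphi^n(x),\Lambda)\to0$ for every $x\in\overline\B$.
\end{itemize}
When $\Lambda$ is a Denjoy-Wolff point, these are the two properties of \cite{BGJJ}.

If $\varphi$ has a fixed point in $\B$, we conjugate by an automorphism so that
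\begin{equation}\label{normal}
\varphi(0)=0,\qquad \varphi'(0)=U\oplus Q,\qquad U=\operatorname{diag}(\lambda_1,\dots,\lambda_s),\quad|\lambda_i|=1,
\end{equation}
where $0\le s\le d$ and $Q$ has spectral radius less than $1$. Write $x=(z(x),w(x))\in\C^s\times\C^{d-s}$. Then $\Lambda=\{x\in\overline\B:w(x)=0\}$, and the limit $h=\lim_nU^{-n}z\circ\varphi^n$ exists on $\B$ (Lemma \ref{nf}). The next two theorems are proved in Section \ref{ball}.

\begin{thmB1}
Let $\varphi$ be a symbol for $A(\B)$.
\begin{itemize}
\item[(a)] If $\varphi$ has no fixed point in $\B$, then $\T$ is mean ergodic on $A(\B)$ if and only if $(*)$ holds.
\item[(b)] If $\varphi$ satisfies \eqref{normal}, then $\T$ is mean ergodic on $A(\B)$ if and only if $(*)$ holds and $h^\alpha\in A(\B)$ for every multi-index $\alpha$ with $\lambda^\alpha=1$.
\end{itemize}
In both cases, $\T$ is uniformly mean ergodic on $A(\B)$ if and only if the conditions of Theorem A hold for $\Omega=\B$.
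\end{thmB1}

\begin{thmB2}
Let $\varphi$ be a symbol for $A(\B)$ with Denjoy-Wolff point $x_0\in\B$. The following are equivalent on $A(\B)$:
\begin{itemize}
\item[(i)] $\T$ is mean ergodic.
\item[(ii)] $\T$ is uniformly mean ergodic.
\item[(iii)] $\varphi$ satisfies $(**)$.
\item[(iv)] $\varphi^n\to x_0$ uniformly on $\overline\B$.
\end{itemize}
\end{thmB2}

The difficult point is the necessity of $(*)$ when there is a fixed point. For $d=1$, the proof in \cite{BGJJ} reduces to finite Blaschke products and uses their periodic points. That reduction is not available for $d>1$. Our substitute uses the strict convexity of the ball, and we make no claim about the polydisc algebra.

The authors of \cite{BGJJ} leave open whether $(*)$ and $(**)$ are equivalent on the disc. They prove that they are for linear fractional maps, for finite Blaschke products, and for hyperbolic symbols which are holomorphic near the Denjoy-Wolff point. In Section \ref{disc} we show that the equivalence fails in general.

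\begin{thmC}
There is a parabolic symbol $\varphi\in A(\D)\cap C^\infty(\overline\D)$, holomorphic near its Denjoy-Wolff point, which satisfies $(*)$ but not $(**)$. Thus $\T$ is mean ergodic on $A(\D)$, while $(\T^n)_n$ does not converge in the weak operator topology.
\end{thmC}

The regularity is close to the best possible: no such symbol is holomorphic on a neighbourhood of $\overline\D$ (Remark \ref{analytic}).

\subsection{Preliminaries and notation}
We write $\T f=f\circ\varphi$, and $\varphi^n$ for the $n$-th iterate. For a contraction $T$ on a Banach space put $T_{[n]}=\frac1n\sum_{j<n}T^j$. The operator is \emph{(uniformly) mean ergodic} if $(T_{[n]})_n$ converges strongly (in norm). The limit $P$ is then a projection onto $\ker(I-T)$, and $PT=TP=P$. If $(T_{[n]}f)_n$ converges weakly, it converges in norm \cite[Theorem 2.1.1]{Kre}. On $A(\B)$, pointwise convergence of $(T_{[n]}f)_n$ on $\overline\B$ to an element of $A(\B)$ is therefore enough.

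Lotz \cite{Lotz} proved that mean ergodic contractions on Grothendieck spaces with the Dunford-Pettis property are uniformly mean ergodic, and this is the tool used for $H^\infty(\D)$ in \cite{BGJJ}. It cannot give Theorem A. For example, $H^\infty$ of the ball of $\ell_2$ contains a complemented copy of $\ell_2$, so it fails the Dunford-Pettis property.

The closest earlier work concerns $H^\infty(\B)$. After partial results of Keshavarzi \cite{Kes}, Keshavarzi and Hedayatian \cite{KH} stated the equivalence of (i) and (ii) of Theorem A for $\Omega=\B$. They also gave a Euclidean version of (v), which turns out not to be sufficient (see the appendix). We do not use their results. Jornet, Santacreu and Sevilla-Peris \cite{JSS} began the study of these questions on balls of Banach spaces. Theorem \ref{ume} below has an analogue for lattice homomorphisms, due to H\"olz \cite{Ho}. For quasicompact endomorphisms, norm convergence of the powers of an iterate was proved by Feinstein and Kamowitz \cite{FK}.

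We use the following classical results.
\begin{itemize}
\item (Gelfand \cite{Gel}) If $\sigma(S)=\{1\}$ and $\sup_{n\in\mathbb Z}\|S^n\|<\infty$, then $S=I$.
\item (Herv\'e, MacCluer; see \cite{Mac}) The iterates of a holomorphic self-map of $\B$ without fixed points converge locally uniformly to a point of $\partial\B$.
\item (Henkin; see \cite[Theorem 9.3.1]{Ru}) Call a measure $\sigma$ on $\partial\B$ a \emph{Henkin measure} if $\int f_n\,d\sigma\to0$ whenever $(f_n)_n$ is bounded in $A(\B)$ and tends to $0$ on $\B$. Every measure that is absolutely continuous with respect to a Henkin measure is a Henkin measure.
\item (Leibenson; see \cite[Section 6.6]{Ru}) If $f\in H^\infty(\B)$ and $y\in\B$, then $f(x)-f(y)=\sum_i(x_i-y_i)g_i(x)$ with $g_i\in H^\infty(\B)$.
\item (Rossi; see \cite[Section III.8]{Gam}) If $V$ is an open subset of the spectrum of a uniform algebra and misses the Shilov boundary, then $\sup_V|f|\le\max_{\partial V}|f|$ for every $f$ in the algebra.
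\end{itemize}

\section{Symbol on a complex manifold}\label{manifold}

We first treat uniform mean ergodicity, for which only the algebraic structure matters. Taking powers of approximate eigenvectors is a standard device in the spectral theory of endomorphisms; compare \cite{KS}.

\begin{theorem}\label{ume}
Let $T$ be a unital endomorphism of a uniform algebra $A$. The following are equivalent:
\begin{itemize}
\item[(i)] $T$ is uniformly mean ergodic.
\item[(ii)] $1$ is isolated in $\sigma(T)$.
\item[(iii)] $(T^{kn})_n$ converges in norm for some $k\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
The norm of $A$ is the spectral radius, so $\|T\|=1$. If $T^{kn}\to S_\infty$ in norm, then $T_{[n]}\to T_{[k]}S_\infty$ in norm. This gives (iii)$\Rightarrow$(i).

(i)$\Rightarrow$(ii): For large $n$, the operator $I-T_{[n]}$ is invertible on $\ker P$. It is the product of $I-T$ and a polynomial in $T$, so $I-T$ is invertible on $\ker P$. On the range of $P$ we have $T=I$.

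(ii)$\Rightarrow$(iii): If $\lambda\in\partial\sigma(T)$, there are unit vectors $f_n$ with $\|Tf_n-\lambda f_n\|\to0$. The powers $f_n^m$ are unit vectors and $\|Tf_n^m-\lambda^mf_n^m\|\to0$. Hence
\begin{equation}\label{cyc}
\lambda\in\partial\sigma(T)\ \Longrightarrow\ \lambda^m\in\sigma(T)\quad(m\ge1).
\end{equation}
Choose $\varepsilon>0$ such that $\sigma(T)$ misses $\{0<|\lambda-1|<\varepsilon\}$. By the pigeonhole principle there is $m_0$ such that every unimodular $\lambda$ satisfies $|\lambda^m-1|<\varepsilon$ for some $1\le m\le m_0$. By \eqref{cyc}, every unimodular $\lambda\in\sigma(T)$ then satisfies $\lambda^k=1$, where $k=m_0!$.

Such a $\lambda$ is isolated in $\sigma(T)$. Otherwise each punctured disc about $\lambda$ would meet both $\sigma(T)$ and its complement, and would contain a point $\lambda'\in\partial\sigma(T)$. For a small disc we would have $0<|(\lambda')^k-1|<\varepsilon$, contrary to \eqref{cyc}.

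Put $S=T^k$. The Riesz decomposition gives $A=A_1\oplus A_0$, where $S_1=S|_{A_1}$ has spectrum $\{1\}$ and $S|_{A_0}$ has spectral radius less than $1$. We claim that $f\in A_1$ if and only if there are $f_n\in A$ with
\[
S^nf_n=f,\qquad\limsup_n\|f_n\|^{1/n}\le1 .
\]
If $f\in A_1$, take $f_n=S_1^{-n}f$. Conversely, the $A_0$-component of $S^nf_n$ tends to $0$, so that of $f$ vanishes.

The claim shows that $A_1$ is a closed unital subalgebra. Hence $S_1$ and $S_1^{-1}$ are endomorphisms of a uniform algebra, and so are contractions. Gelfand's theorem gives $S_1=I$. Thus $S^n$ converges in norm to the projection onto $A_1$.
\end{proof}

The next proof replaces Lotz's theorem by a category argument. The perturbation in it is of the kind used by Nygaard and Werner \cite{NW} to show that slices of the unit ball of a uniform algebra have diameter $2$.

\begin{theorem}\label{me}
Let $\varphi$ be a holomorphic self-map of a connected complex manifold $\Omega$. If $T=\T$ is mean ergodic on $H^\infty(\Omega)$, then it is uniformly mean ergodic.
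\end{theorem}

\begin{proof}
Let $\mathcal B$ be the closed unit ball of $H^\infty(\Omega)$ with the topology of pointwise convergence. It is compact. Indeed, a pointwise limit of a net in $\mathcal B$ is continuous by the Cauchy estimates, and is holomorphic on complex lines in each chart by Montel's theorem. The sets
\[
\mathcal E_N=\{f\in\mathcal B:\ \|T_{[m]}f-T_{[N]}f\|\le1/4\text{ for all }m\ge N\}
\]
are closed and cover $\mathcal B$. By Baire's theorem there are $N$, $g\in\mathcal B$, a finite set $F\subset\Omega$ and $\delta>0$ such that
\begin{equation}\label{baire}
f\in\mathcal B,\quad\max_F|f-g|<\delta\quad\Longrightarrow\quad\|(T_{[N]}-P)f\|\le1/4 .
\end{equation}

Suppose that $T$ is not uniformly mean ergodic. Since $\|(I-T)T_{[n]}\|\le2/n$, the operator $I-T$ is not bounded below on $\ker P$. So there are $f_n\in\ker P$ with $\|f_n\|=1$ and $\|Tf_n-f_n\|\to0$. After multiplying by unimodular constants, we find $x_n\in\Omega$ with $f_n(x_n)\to1$. Then
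\begin{equation}\label{segment}
f_n(\varphi^j(x_n))\to1\qquad(j\geq0).
\end{equation}
Pass to a subsequence which converges on $F$. If one of the limits is $1$, every cluster point of $(f_n)_n$ in $\mathcal B$ is the constant $1$, by the maximum principle. Hence either all these limits equal $1$ or none does. Choose $0<\eta<\min(1/10,\delta/3)$, in the second case smaller than the distance from $1$ to each limit.

There is $\chi\in A(\D)$ with
\[
\chi(1)=1,\qquad|\chi|+|1-\chi|\le1+\eta,\qquad|\chi(\zeta)|\le\eta\ \text{ if }|\zeta-1|\ge\eta .
\]
For example, take $\chi(\zeta)=\big(1+t(\frac{1-\zeta}{1+\zeta})^a\big)^{-1}$, choosing first $a>0$ small and then $t$ large. This function also satisfies $|\chi|\le1$.

Put $u_n=\chi\circ f_n$. Let $v_n=1-u_n$ in the first case and $v_n=u_n$ in the second. For large $n$ we have $|v_n|\le\eta$ on $F$. The two functions
\[
\frac{g(1-v_n)\pm v_n}{1+\eta}
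\]
belong to $\mathcal B$ and differ from $g$ by at most $3\eta$ on $F$. Apply \eqref{baire} to both and subtract. Since $T_{[N]}-P$ annihilates constants, we obtain
\[
\|(T_{[N]}-P)u_n\|=\|(T_{[N]}-P)v_n\|\le(1+\eta)/4 .
\]
On the other hand, $|u_n|\le\eta+(1+\re f_n)/(2-\eta)$ on $\Omega$. Averaging along orbits and using $Pf_n=0$, we get $\|Pu_n\|\le\eta+1/(2-\eta)$. Finally, $T_{[N]}u_n(x_n)\to1$ by \eqref{segment}. Therefore
\[
1\le\frac{1+\eta}4+\eta+\frac1{2-\eta},
\]
which is false for $\eta<1/10$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Theorems \ref{ume} and \ref{me} give the equivalence of (i)--(iv). Recall that $\tanh c_\Omega(x,y)=\sup\{|f(x)|:f\in\mathcal B,\ f(y)=0\}$. By the Schwarz-Pick lemma,
\begin{equation}\label{gleason}
\tanh c_\Omega(x,y)\le\sup_{f\in\mathcal B}|f(x)-f(y)|\le2\tanh c_\Omega(x,y).
\end{equation}
Hence (v) says that $(\T^{kn})_n$ is a Cauchy sequence in norm.

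On a bounded domain, \eqref{gleason} applied to linear functionals gives $\|x-y\|\le C\,c_\Omega(x,y)$. If $c_\Omega$ is complete and (v) holds, then $\varphi^{kn}$ converges uniformly, for $c_\Omega$ and hence in norm, to a holomorphic map $\rho:\Omega\to\Omega$. From $\varphi^k\circ\rho=\rho$ we get $\rho\circ\rho=\rho$. The converse is the triangle inequality. Bounded convex domains are complete, because a supporting functional shows that $c_\Omega(x_0,x_n)\to\infty$ when $x_n$ tends to a boundary point.
\end{proof}

The two alternatives of \cite[Theorem A]{BGJJ} keep their form on every bounded domain.

\begin{corollary}
Let $\Omega$ be a bounded domain in a Banach space.
\begin{itemize}
\item[(a)] An automorphism $\varphi$ induces a mean ergodic operator on $H^\infty(\Omega)$ if and only if it is periodic.
\item[(b)] If $\varphi^n\to x_0\in\Omega$ pointwise, then $\T$ is mean ergodic on $H^\infty(\Omega)$ if and only if $\sup_x\|\varphi^n(x)-x_0\|\to0$.
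\end{itemize}
\end{corollary}

\begin{proof}
For an automorphism, $c_\Omega(\varphi^{kn+k}(x),\varphi^{kn}(x))=c_\Omega(\varphi^k(x),x)$, and (a) follows from (v). For (b), note that the sets $\varphi^n(\Omega)$ decrease, and that $c_\Omega(x,x_0)\to0$ if and only if $\|x-x_0\|\to0$.
\end{proof}

\section{Symbol in the ball algebra}\label{ball}

In this section $\varphi$ is a symbol for $A=A(\B)$ and $T=\T$ acts on $A$.

\subsection{Symbol with an interior fixed point}
The derivative of $\varphi$ at a fixed point $0$ is a contraction, so its unimodular eigenspaces are reducing and \eqref{normal} can be arranged. We assume \eqref{normal} throughout this subsection. By the Schwarz lemma, $|\varphi^n(x)|$ is nonincreasing in $n$. If $s=0$, then $z$ and $h$ are read as $0$. The first lemma is essentially classical.

\begin{lemma}\label{nf}
\begin{itemize}
\item[(a)] $\varphi(z,0)=(Uz,0)$.
\item[(b)] There is $n_0$ such that for each $\delta>0$ there is $\kappa>1$ with
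\[
1-|\varphi^{n}(x)|\ge\kappa(1-|x|)\qquad(x\in\B,\ |w(x)|\ge\delta,\ n\ge n_0).
\]
\item[(c)] The limit $h=\lim_nU^{-n}z\circ\varphi^n$ exists on $\B$ and is bounded and holomorphic, with $h(z,0)=z$ and $h\circ\varphi=Uh$. For each $t<1$ there are $C$ and $q<1$ with
\[
|\varphi^n(x)-(U^nh(x),0)|\le Cq^n\qquad(|x|\le t).
\]
\end{itemize}
In particular, $\Lambda=\{x\in\overline\B:w(x)=0\}$.
\end{lemma}

\begin{proof}
(a) For a unit vector $e$ with $w(e)=0$, the Schwarz lemma gives $\langle\varphi(\zeta e),\varphi'(0)e\rangle=\zeta$. Since $|\varphi(\zeta e)|\le|\zeta|$, we get $\varphi(\zeta e)=\zeta\varphi'(0)e$.

(b) Choose $n_0$ with $\|Q^{n_0}\|\le1/2$. Write $x=te$ with $|e|=1$ and $\delta\le t<1$. Then $|(\varphi^{n_0})'(0)e|\le a:=(1-3\delta^2/4)^{1/2}$. The Schwarz-Pick lemma, applied to $\langle\varphi^{n_0}(\zeta e),v\rangle/\zeta$ for unit vectors $v$, gives $|\varphi^{n_0}(x)|\le t(t+a)/(1+at)$. Hence
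\[
1-|\varphi^{n_0}(x)|\ge\frac{1+t}{1+at}\,(1-t)\ge\frac{1+\delta}{1+a\delta}\,(1-t).
\]

(c) For $x\in\B$ the sequence $1-|\varphi^n(x)|$ is positive, nondecreasing and bounded. So (b) forces $w(\varphi^n(x))\to0$. By Montel's theorem there is $m$ with $\|(w\circ\varphi^m)'\|\le1/2$ on the invariant ball $|x|\le t$. By (a), on this ball
\[
|w(\varphi^m(x))|\le|w(x)|/2,\qquad|z(\varphi(x))-Uz(x)|\le C|w(x)| .
\]
Thus $w\circ\varphi^n$ and the consecutive differences of $U^{-n}z\circ\varphi^n$ tend to $0$ geometrically there.
\end{proof}

The main step is the following.

\begin{proposition}\label{main}
If $T$ is mean ergodic, there is no ergodic $\varphi$-invariant probability measure $\mu$ on $\overline\B$ with $\mu(\Lambda)=0$.
\end{proposition}

We argue by contradiction. From $\mu$ we build a set on which the maximum principle holds, and we use that set to select orbits. The selection is modelled on the Liv\v sic and Gottschalk-Hedlund theory of coboundaries, and on the analogy between sums of iterates and lacunary series (see \cite{DN} for Blaschke products).

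In the next two lemmas $T$ is mean ergodic, $\mu$ is an ergodic measure with $\mu(\Lambda)=0$, and $K$ is its support. Then $\varphi(K)\subset K$. Also $K\subset\partial\B$. Indeed, the forward invariant set $\B$ has measure $0$ or $1$, and in the second case $\int|w|\,d\mu=\int|w\circ\varphi^n|\,d\mu\to0$.

\begin{lemma}\label{hull}
There are $r<t<1$ and a nonempty relatively closed set $Y\subset\B$ with the following properties.
\begin{itemize}
\item[(a)] $\varphi(Y)\subset Y$, $\ \overline Y\cap\partial\B\subset K$, and $|h|\le r$ on $Y$.
\item[(b)] The sets $L_n=\{x\in Y:|\varphi^n(x)|=t\}$, $n\geq0$, are compact and nonempty, and $\min_{L_n}|x|\to1$.
\item[(c)] If $x\in Y$ and $|\varphi^n(x)|\le t$, there is a probability measure $\nu$ on $L_n$ which represents $x$, that is, $f(x)=\int f\,d\nu$ for all $f\in H^\infty(\B)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $f\in A$ vanishes on $\Lambda$, then $T_{[n]}f\to0$ pointwise on $\B$, hence uniformly, and so $\int f\,d\mu=0$. In particular each measure $w_i\mu$ annihilates $A$ and is a Henkin measure. Since $w\ne0$ almost everywhere, Henkin's theorem shows that $\psi\mu$ is a Henkin measure for every $\psi\in L^1(\mu)$.

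Consequently, for $f\in H^\infty(\B)$, all bounded sequences in $A$ that converge pointwise on $\B$ to $f$ have the same weak$^*$ limit $f^*\in L^\infty(\mu)$. The dilations $f_\tau(x)=f(\tau x)$, $\tau\uparrow1$, provide such sequences. The map $f\mapsto f^*$ is linear and contractive. Moreover $(f\circ\varphi)^*=f^*\circ\varphi$, since composition with $\varphi$ is weak$^*$ continuous on $L^\infty(\mu)$.

The map is also multiplicative. Given $f,g\in H^\infty(\B)$, $\psi\in L^1(\mu)$ and $\tau_n\uparrow1$, choose $\tau_n'\in[\tau_n,1)$ with $\int(f_{\tau_n'}-f^*)g_{\tau_n}\psi\,d\mu\to0$. Then
\[
\int(fg)^*\psi\,d\mu=\lim_n\int f_{\tau'_n}g_{\tau_n}\psi\,d\mu=\int f^*g^*\psi\,d\mu .
\]

Since $h^*\circ\varphi=Uh^*$, ergodicity shows that $|h^*|$ is a constant $r$. As $h^*$ is the weak$^*$ limit of $U^{-n}z\circ\varphi^n$, we have $r^2\le\int|z|^2d\mu<1$. Fix $t\in(r,1)$.

Let $\mathcal M$ be the spectrum of the norm closure of $\{f^*:f\in H^\infty(\B)\}$ in $L^\infty(\mu)$. Let $\pi:\mathcal M\to\overline\B$ send a character to its values on the coordinate functions. For $f\in A$ and $\xi\in\mathcal M$ we have $|f(\pi\xi)|=|\xi(f^*)|\le\max_K|f|$. Testing with $f(x)=1+\langle x,\zeta\rangle$, $\zeta\in\partial\B$, gives $\pi(\mathcal M)\cap\partial\B\subset K$. If $\pi\xi=y\in\B$, Leibenson's theorem gives $\xi(f^*)=f(y)$ for all $f\in H^\infty(\B)$. Thus
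\[
Y:=\pi(\mathcal M)\cap\B=\{y\in\B:\ |f(y)|\le\|f^*\|\text{ for all }f\in H^\infty(\B)\},
\]
and (a) follows from the two descriptions of $Y$.

The functions $f^*$ with $f=0$ on $\Lambda\cap\B$ have integral $0$, because the dilations of $f$ vanish on $\Lambda$. Their closure is therefore a proper ideal, and some $\xi\in\mathcal M$ annihilates them. They include the components of $w$ and of $z-h$. Hence $w(\pi\xi)=0$ and $|z(\pi\xi)|=|\xi(h^*)|\le r$. So $Y$ contains a point of $\Lambda$ of norm at most $r$.

We have $|\varphi^n|=1$ on $K$, so $L_n$ is compact. Points of the Shilov boundary are restrictions of characters of $L^\infty(\mu)$, and thus lie over $K$. Rossi's theorem therefore applies to $V=\{\xi:|\varphi^n(\pi\xi)|<t\}$. This set is nonempty and $\pi(\partial V)\subset L_n$. Hence $L_n\neq\emptyset$, and $|f(x)|\le\max_{L_n}|f|$ for $x$ as in (c) and $f\in H^\infty(\B)$. The Hahn-Banach theorem gives (c).

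Finally, Lemma \ref{nf}(c) and the bound $|h|\le r<t$ show that a given compact subset of $\B$ misses $L_n$ for all large $n$.
\end{proof}

If $\nu$ represents $x$, then $\varphi^j$ has mean $\varphi^j(x)$ with respect to $\nu$. Hence
\begin{equation}\label{var}
\int|\varphi^j(y)-\varphi^j(x)|^2\,d\nu(y)\le1-|\varphi^j(x)|^2\le2(1-|\varphi^j(x)|).
\end{equation}
Thus most points follow the orbit of $x$ for as long as that orbit stays near the sphere.

\begin{lemma}\label{away}
$K$ contains a nonempty compact forward invariant set disjoint from $\Lambda$.
\end{lemma}

\begin{proof}
On $Y\cap\Lambda$ we have $|x|=|h(x)|\le r$. So $|w|\ge4\delta$ on $L_0$ for some $\delta>0$. Take $\kappa$ from Lemma \ref{nf}(b) for this $\delta$, and put $q=\kappa^{-1/3}$. By Lemma \ref{hull}(b) we can fix $p\ge n_0$ so large that $\varepsilon=\max_{L_p}(1-|x|)$ satisfies $\varepsilon<\delta^3q^2(1-q)^3$.

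We construct $x_i\in L_{ip}$ with
\begin{equation}\label{ind}
|w(\varphi^{lp}(x_i))|\ge\delta+\delta q^{i-l}\qquad(0\le l\le i).
\end{equation}
The case $l=i$ is automatic, since $\varphi^{ip}(x_i)\in L_0$. Take any $x_0\in L_0$, and suppose that $x_i$ has been found. If $i\ge1$, then $\varphi^{(i-1)p}(x_i)\in L_p$, and Lemma \ref{nf}(b) gives
\[
1-|\varphi^{lp}(x_i)|\le\varepsilon q^{3(i-1-l)}\qquad(l<i).
\]
Let $\nu$ be a measure on $L_{(i+1)p}$ representing $x_i$. By \eqref{var} and Chebyshev's inequality, the estimates
\[
|\varphi^{lp}(y)-\varphi^{lp}(x_i)|\le\delta(1-q)q^{i-l}\qquad(l<i)
\]
all hold outside a set of measure at most $2\varepsilon\delta^{-2}q^{-2}(1-q)^{-3}<2\delta$. The map $w\circ\varphi^{ip}$ is bounded by $1$ and its mean has norm at least $4\delta$. So $|w(\varphi^{ip}(y))|\ge2\delta$ on a set of measure at least $2\delta$. Any $y$ satisfying both requirements serves as $x_{i+1}$.

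A limit point $\zeta$ of $(x_i)_i$ lies in $K$ and satisfies $|w(\varphi^{lp}(\zeta))|\ge\delta$ for all $l$. Thus each $\omega$ in the closure of the orbit of $\zeta$ satisfies $|w(\varphi^j(\omega))|\ge\delta$ for some $0\le j<p$. Since $\Lambda$ is invariant, this closure misses $\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Suppose that $\mu$ exists. Choose a minimal compact invariant subset of the set given by Lemma \ref{away}, and replace $\mu$ by an ergodic measure on it. Now $K\cap\Lambda=\emptyset$ and every orbit in $K$ is dense in $K$. Let $r,t,Y,L_n$ be given by Lemma \ref{hull} for this measure. Below, $C$ denotes constants that depend only on these data and on $\varphi$.

\emph{Step 1: two estimates.} The compact set $\overline Y\cap\{|x|\ge t\}$ misses $\Lambda$. By Lemma \ref{nf}(b) there is $q<1$ with
\begin{equation}\label{past}
1-|\varphi^j(x)|\le Cq^{3(n-j)}\qquad(x\in L_n,\ 0\le j\le n).
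\end{equation}
For $x\in Y$, the point $(h(x),0)$ is a limit point of the orbit of $x$, so it belongs to $Y$. Thus $h(Y)=\{z:(z,0)\in Y\}$ is compact. Choose $b\in h(Y)$ of maximal norm, and put
\[
b_j=(U^jb,0),\qquad Z_n=\{x\in L_n:h(x)=b\}.
\]
If a measure $\nu$ on $L_n$ represents a point $x$ with $h(x)=b$, then $\int|h-b|^2d\nu=\int|h|^2d\nu-|b|^2\le0$. Hence $\nu$ is carried by $Z_n$. Taking $x=b_0$ shows that $Z_n\ne\emptyset$. Also, each point of $Z_n$ has a representing measure on $Z_{n+1}$. After increasing $q<1$, Lemma \ref{nf}(c) gives
\begin{equation}\label{future}
|\varphi^j(x)-b_j|\le Cq^{j-n}\qquad(x\in Z_n,\ j\ge n).
\end{equation}

\emph{Step 2: a bound for sums along orbits.} Let $f\in A$ have $f(0)=0$, $\|f\|\le1$ and Lipschitz constant at most $M$, where $M\ge2$. Put $u=\re f$. We claim that
\begin{equation}\label{claim}
\sum_{j<N}u(\varphi^j(\omega))\le rN+C\log M\qquad(\omega\in K,\ N\ge1).
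\end{equation}
We shall use the elementary bound
\begin{equation}\label{log}
\sum_{l\ge0}\min(2,CMq^l)\le C'\log M .
\end{equation}
Put $G_n(x)=\sum_{j<n}\big(u(\varphi^j(x))-u(b_j)\big)$. By \eqref{future}, these functions converge uniformly on each $Z_m$ to a function $G$. By \eqref{log},
\begin{equation}\label{tail}
|G-G_n|\le C\log M\quad\text{on }Z_n .
\end{equation}
If $\nu$ is a measure on $Z_{n+1}$ representing $x\in Z_n$, then $G(x)=\int G\,d\nu$. So $a_n=\max_{Z_n}G$ is nondecreasing.

The function $Pf$ is uniformly continuous and invariant, so \eqref{future} gives $Pf(x)=Pf(b_0)$ for $x\in Z_n$. Hence $|G_n|\le2n\|T_{[n]}f-Pf\|$ on $Z_n$. Together with \eqref{tail}, this gives $a_n=o(n)$.

Fix an integer $R\geq1$. Since $a_n=o(n)$, there is $n$ with $a_{n+R}-a_n\le3^{-R}$. Choose $x_0\in Z_n$ with $G(x_0)=a_n$. We construct $x_i\in Z_{n+i}$, $1\le i\le R$, such that
\begin{gather}
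0\le a_{n+R}-G(x_i)\le3^{i-R},\label{deficit}\\
|\varphi^j(x_{i})-\varphi^j(x_{i-1})|\le C_1q^{n+i-1-j}\qquad(0\le j\le n+i-1).\label{shadow}
\end{gather}
Note that $x_0$ satisfies \eqref{deficit}. Given $x_{i-1}$, represent it by a measure $\nu$ on $Z_{n+i}$. The function $a_{n+R}-G$ is nonnegative on $Z_{n+i}$ and has mean at most $3^{i-1-R}$. So \eqref{deficit} fails on a set of measure at most $1/3$. By \eqref{var}, \eqref{past} and Chebyshev's inequality, \eqref{shadow} fails on a set of measure at most $CC_1^{-2}\sum_{l\geq0}q^l$. This is at most $1/3$ for a suitable constant $C_1$, independent of $f$, $R$, $n$ and $i$. Thus $x_i$ exists.

Summing \eqref{shadow} gives $|\varphi^j(x_R)-\varphi^j(x_i)|\le Cq^{n+i-j}$ for $j\le n+i$. By \eqref{log}, $|G_{n+i}(x_R)-G_{n+i}(x_i)|\le C\log M$. With \eqref{tail} and \eqref{deficit} we obtain
\[
|G_{n+i}(x_R)-a_{n+R}|\le C\log M\qquad(0\le i\le R).
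\]
Subtract these estimates for $i$ and $i+N$. The Schwarz lemma gives $u(b_j)\le r$, so the point $y_R=\varphi^n(x_R)\in L_R$ satisfies
\[
\sum_{j=i}^{i+N-1}u(\varphi^j(y_R))\le rN+C\log M\qquad(i+N\le R).
\]
A limit point $\zeta$ of $(y_R)_R$ lies in $K$ and satisfies this inequality for all $i$ and $N$. The orbit of $\zeta$ is dense in $K$, and \eqref{claim} follows.

\emph{Step 3: a function that violates the bound.} Fix $\omega\in K$ and $N\geq1$. Put
\[
g(x)=\frac1N\sum_{j<N}\frac1{1+N^{-2}-\langle x,\varphi^j(\omega)\rangle},\qquad f=\frac{g-g(0)}{g+g(0)} .
\]
Each summand has positive real part, $1/2\le g(0)<1$, and $g$ has Lipschitz constant at most $N^4$. Hence $f(0)=0$, $\|f\|\le1$, and $f$ has Lipschitz constant at most $4N^4$. For $j<N$ we have $\re g(\varphi^j(\omega))\ge N$, so $|1-f(\varphi^j(\omega))|\le2/N$. Now \eqref{claim} gives
\[
N-2\le rN+C\log(4N^4),
\]
which is false for large $N$.
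\end{proof}

\begin{proof}[Proof of Theorem B1(b)]
Let $T$ be mean ergodic. If $(*)$ fails at $x$, some weak$^*$ limit of the measures $\frac1n\sum_{j<n}\delta_{\varphi^j(x)}$ is an invariant probability measure with $\int|w|\,d\mu>0$. By the Krein-Milman theorem there is an ergodic measure with the same property. It gives measure $0$ to the forward invariant set $\Lambda$, contrary to Proposition \ref{main}. So $(*)$ holds. If $\lambda^\alpha=1$, Lemma \ref{nf}(c) shows that $T^nz^\alpha\to h^\alpha$ on $\B$. Hence $h^\alpha=Pz^\alpha\in A$.

Conversely, assume the two conditions. By $(*)$, the means of any $f\in A$ vanishing on $\Lambda$ tend to $0$ pointwise on $\overline\B$, hence in norm. This covers the monomials that involve $w$. If $\lambda^\alpha=1$, then $z^\alpha-h^\alpha\in A$ vanishes on $\Lambda$ and $Th^\alpha=h^\alpha$, so $T_{[n]}z^\alpha\to h^\alpha$. If $\lambda^\alpha\ne1$, write
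\[
(1-\lambda^\alpha)z^\alpha=(I-T)z^\alpha+(Tz^\alpha-\lambda^\alpha z^\alpha).
\]
The last term vanishes on $\Lambda$, so $T_{[n]}z^\alpha\to0$. Polynomials are dense in $A$, and therefore $T$ is mean ergodic.
\end{proof}

\subsection{Symbol with Denjoy-Wolff point}

\begin{proof}[Proof of Theorem B2]
We may assume that $x_0=0$, so that $s=0$ and $\Lambda=\{0\}$.

(i)$\Rightarrow$(iii): By Theorem B1(b), $(*)$ holds. So every orbit enters $\B$, and then converges to $0$.

(iii)$\Rightarrow$(iv): Apply Dini's theorem to the nonincreasing sequence $(|\varphi^n|)_n$.

(iv)$\Rightarrow$(ii): The Schwarz lemma gives $\|T^nf-f(0)\|\le2\|f\|\sup|\varphi^n|$.

The implication (ii)$\Rightarrow$(i) is trivial.
\end{proof}

\begin{proof}[End of the proof of Theorem B1]
Part (a) is proved as on the disc \cite[Theorem 3.7]{BGJJ}. Here $\Lambda=\{\tau\}$ with $\tau\in\partial\B$. If $T$ is mean ergodic, then $Pf=f(\tau)$, and $(*)$ follows from $|x-\tau|^2\le2\re(1-\langle x,\tau\rangle)$. Conversely, $(*)$ gives $T_{[n]}f\to f(\tau)$ pointwise on $\overline\B$ for every $f\in A$.

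For the last assertion, the unit ball of $A$ is pointwise dense in that of $H^\infty(\B)$. Hence $\T^{kn}-\T^{km}$ has the same norm on both algebras, and Theorem \ref{ume} applies.
\end{proof}

\section{Parabolic symbol on the disc}\label{disc}

We work in the upper half-plane $\HH$, with Denjoy-Wolff point $\infty$. The symbol will be a perturbation of $z+3-1/z$ which preserves one real orbit making longer and longer excursions towards $-\infty$. All other real orbits that do not escape will join this one or be pushed into $\HH$. The orbit depends on the perturbation, so we find both by a fixed point argument.

\begin{proof}[Proof of Theorem C]
Let $(I_j)_{j\ge1}$ list the open intervals with rational endpoints whose closures lie in $(0,1)$. Choose smooth functions $\beta_j\ge0$ on $\R$ with $\{\beta_j>0\}=I_j$, and put
\[
p_j(z)=\frac1\pi\int\frac{\beta_j(x)}{x-z}\,dx .
\]
This function is holomorphic off $[0,1]$ and vanishes at $\infty$. Its restriction to $\HH$ has positive imaginary part and extends smoothly to $\HH\cup\R$, with $\im p_j=\beta_j$ on $\R$. Rescale $\beta_j$ so that $p_j$ and its first $j$ derivatives are bounded by $2^{-j-1}$ on $\HH$.

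Let $\mathcal Q=\prod_{k\ge1}[0,\frac1{k+1}]$, a compact convex set in the product topology. For $t\in\mathcal Q$ define the compact set $E_t=\{0\}\cup\{t_k:k\ge1\}$ and the function
\[
\Phi_t(z)=z+3-\frac1z+\sum_{j\geq1}\dist(I_j,E_t)\,p_j(z).
\]
The series and its derivative are bounded by $1/2$. The set $E_t$ is continuous in $t$ for the Hausdorff distance, so the sum of the series is continuous in $t$ for the uniform norm. For real $x\ne0$,
\begin{equation}\label{real}
\im\Phi_t(x)>0\iff x\in(0,1)\setminus E_t ,
\end{equation}
and $\Phi_t(x)$ is real otherwise.

Let $F_t=\re\Phi_t$ on $\R\setminus\{0\}$. Then $F_t'\ge1/2$, and $F_t$ maps each of $(-\infty,0)$ and $(0,\infty)$ homeomorphically onto $\R$. Denote the inverses by $\ell_t$ and $r_t$ respectively. They are jointly continuous in $t$ and the real variable. Moreover,
\begin{equation}\label{drift}
F_t(x)\ge x+1\qquad(x<0\text{ or }x\ge1).
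\end{equation}
It follows that $\ell_t^k(x)\le1-k$ for $x\in[0,1]$. If $y>0$ and $F_t(y)\le1-k$, then $1/y\ge5/2-F_t(y)>k+1$. Therefore
\[
t\longmapsto\big(r_t(\ell_t^k(t_{k+1}))\big)_{k\ge1}
\]
is a continuous self-map of $\mathcal Q$. By Schauder's theorem it has a fixed point $t$. Write $\Phi=\Phi_t$ and $\ell=\ell_t$.

Each $t_k$ is positive. By \eqref{real}, the orbit of $t_1$ under $\Phi$ is real, and it is the concatenation of the blocks
\[
t_k,\ \ell^k(t_{k+1}),\ \ell^{k-1}(t_{k+1}),\ \dots,\ \ell(t_{k+1})\qquad(k\ge1).
\]
It returns to $(0,1)$ infinitely often, so it does not tend to $\infty$. By \eqref{drift}, each block has at most $R+2$ points in $[-R,R]$. The first $n$ points of the orbit meet $O(\sqrt n)$ blocks. Hence this orbit has density $1$ in every neighbourhood of $\infty$.

We have $\im\Phi(z)>\im z$ on $\HH$, so $\Phi$ is a self-map of $\HH$ with Denjoy-Wolff point $\infty$. It is parabolic, since $\Phi(z)=z+3+O(1/z)$. Also $\Phi(0)=\Phi(\infty)=\infty$. Any orbit that meets $\HH\cup\{0,\infty\}\cup[1,\infty)$ therefore tends to $\infty$. Any other orbit stays in $(-\infty,0)\cup(0,1)$, and by \eqref{drift} it meets $(0,1)$. By \eqref{real} it does so at some $t_k$, and from then on it follows the orbit of $t_1$. Thus $\Phi$ satisfies $(*)$ but not $(**)$.

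Put $\gamma(z)=(z-i)/(z+i)$ and $\varphi=\gamma\circ\Phi\circ\gamma^{-1}$. The function $\Phi+1/z$ is smooth on $\HH\cup\R$, so $1/(\Phi+i)$ is smooth there too, including at $0$. It is also holomorphic at $\infty$. Hence $\varphi\in A(\D)\cap C^\infty(\overline\D)$, and $\varphi$ is holomorphic near $\gamma(\infty)=1$.

By Theorem B1(a), $\T$ is mean ergodic on $A(\D)$. The sequence $\varphi^n(\gamma(t_1))$ has no limit, so the powers of $\T$ do not converge weakly on the function $f(z)=z$.
\end{proof}

\begin{remark}\label{analytic}
Let $\varphi$ have a Denjoy-Wolff point $z_0$ and be holomorphic on a neighbourhood of $\overline\D$. Then $(*)$ implies $(**)$. Indeed, the set $\{\zeta\in\partial\D:|\varphi(\zeta)|=1\}$ is either the whole circle or finite. In the first case $\varphi$ is a finite Blaschke product, and \cite[Proposition 3.11]{BGJJ} applies. In the second, an orbit that stays on the circle is eventually periodic, and $(*)$ forces it to land on $z_0$.
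\end{remark}

\section*{Appendix}

The Carath\'eodory distance in Theorem A cannot be replaced by the Euclidean one, even on the ball of $\C^2$. Consider
\[
\varphi(z,w)=(z,zw),\qquad\rho(z,w)=(z,0).
\]
Then $\varphi^n(z,w)=(z,z^nw)$, and
\[
\sup_\B|\varphi^n-\rho|=\max_{0\le t\le1}t^n\sqrt{1-t^2}\to0 .
\]
The function $f(z,w)=w^2/(1-z^2)$ is bounded by $1$ on $\B$, and $\T^nf=z^{2n}f$. Its Ces\`aro means tend to $0$ pointwise. Each of them has norm $1$, as one sees at the points $(t,t\sqrt{1-t^2})$ with $t\uparrow1$. So $\T$ is not mean ergodic on $H^\infty(\B)$.

This shows that condition (iii) of \cite[Theorem 1.1]{KH}, as stated in the arXiv version, does not imply mean ergodicity. Theorem A supplies the correct condition. The same symbol satisfies $(**)$ and has $h=z$. By Theorem B1, it induces an operator on $A(\B)$ which is mean ergodic but not uniformly mean ergodic. Thus Theorem B2 does not extend to symbols whose iterates converge to a nonconstant retraction.

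\end{document}
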